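# Charged pions and the solitonic ground state in the supersymmetric chiral Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the supersymmetric chiral soliton lattice (CSL) of Nitta and Sasaki from the neutral pion sector to the full chiral Lagrangian. For any number of flavors, we construct a gauge-invariant linear superfield containing the Goldstone–Wilczek current. For two flavors, we prove that in an explicit range of magnetic field and chemical potential the CSL is the unique energy minimizer among all three-dimensional configurations in an explicit domain of the target space. This domain allows finite charged pion fields and arbitrarily large quasi-Nambu–Goldstone fields. At larger chemical potential, charged pions destabilize the CSL. The critical value is found exactly when the background auxiliary field vanishes, and within 7.5% otherwise. The analysis includes a supersymmetric magnetic background, in which the CSL breaks supersymmetry spontaneously.

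## 1 Introduction

A background field can make the tension of a topological soliton negative, so that the ground state becomes a periodic array of solitons. Chiral magnets provide a well-known example, the chiral soliton lattice (CSL) [1].

Quantum chromodynamics (QCD) in a magnetic field $B$ at baryon chemical potential $\mu$ provides another. The Wess–Zumino–Witten (WZW) term gives baryon number to a neutral pion wall, and a stack of walls is favored at large $\mu B$ [2, 3]. Charged pions limit this phase. They can condense on the lattice [3, 4] or form Skyrmions inside the walls [5]. Recent work has added an isospin chemical potential [6] and, in the neutral sector, nonuniform magnetic fields [7].

Nitta and Sasaki [8] realized the CSL in a theory with $\mathcal N=1$ supersymmetry (SUSY). They obtained the neutral pion sector, and compared energies with the quasi-Nambu–Goldstone (NG) boson set to zero. Their backgrounds break all SUSY explicitly. They left open the construction of the Lagrangian with charged pions, and the question of whether those pions destabilize the lattice.

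In this paper we solve both problems. We construct a gauge-invariant superfield for the baryon current on the whole target space $\mathrm{SL}(N,\mathbb C)$. For $N=2$ we then prove a nonlinear energy bound, involving all six real scalars, which only the CSL saturates. The bound holds as long as the field avoids an explicit region of the target space, and we show that some restriction of this kind is necessary. With pion mass $m$, decay constant $f$ and no background auxiliary field, the CSL is the minimizer for

$$
\frac{8\pi f^2m}{B}<\mu<\frac{8\pi f^2}{B}\sqrt{B+m^2}\;E\!\left(\frac{m}{\sqrt{B+m^2}}\right), \tag{1.1}
$$

and it is linearly unstable above this window. Here $E(k)$ is the complete elliptic integral of the second kind. We also treat a nonzero auxiliary field, including the value for which the background is supersymmetric.

Several ingredients come from earlier work. First, our current is a relative version of the Chern–Simons superfield [9], obtained by interpolating between two Hermitian metrics as in Bott–Chern theory [10]. Second, SUSY WZW terms were studied in Refs. [11, 12]. The closest construction is that of Gates, Grisaru, Knutt and Penati [12], who wrote a gauged action as an integral of the consistent anomaly and evaluated its ungauged part. What we add is a strictly gauge-invariant current multiplet and its component form. Third, the massive SUSY chiral Lagrangian and its walls are from Ref. [13], and the supersymmetric magnetic background is that of Ref. [14]. Finally, sphero-conical coordinates have been used before for domain walls on spheres, for example in Ref. [15].

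Section 2 reviews the baryon current and the neutral CSL. Section 3 constructs the full Lagrangian. Section 4 proves the energy bound and the instability, and Section 5 contains a summary and discussion. Two calculations are placed in Appendices A and B.

## 2 Baryon current and chiral soliton lattice: a review

We use Wess–Bagger superfields [16] with $\sigma^0=-\mathbf 1$ and $\epsilon^{0123}=+1$. The electric charge is absorbed into the gauge field.

### 2.1 Goldstone–Wilczek current

Let $\mathcal A$ be a flavor connection with curvature $\mathcal F$. For an invertible matrix field $\Sigma$, set $\nabla\Sigma=d\Sigma+[\mathcal A,\Sigma]$, $R=\Sigma^{-1}\nabla\Sigma$ and $L=(\nabla\Sigma)\Sigma^{-1}$. The Goldstone–Wilczek current [17, 2] is

$$
j^q=\frac16\epsilon^{qmnp}\mathcal J_{mnp},\qquad 
\mathcal J=\frac1{24\pi^2}\operatorname{tr}\left[R^3-3\mathcal F(L+R)\right]. \tag{2.1}
$$

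The connection $\mathcal A+R$ is the gauge transform of $\mathcal A$ by $\Sigma$. For any gauge-covariant path $\mathcal A_t$ from $\mathcal A$ to $\mathcal A+R$,

$$
2\int_0^1dt\,\operatorname{tr}(\partial_t\mathcal A_t\wedge\mathcal F_t)=-8\pi^2\mathcal J+d(\text{gauge-invariant two-form}). \tag{2.2}
$$

For the straight path this follows from $\nabla R+R^2=\Sigma^{-1}\mathcal F\Sigma-\mathcal F$, and the exact term is absent. For other paths it follows from

$$
\partial_s\operatorname{tr}(\partial_t\mathcal A\wedge\mathcal F)-\partial_t\operatorname{tr}(\partial_s\mathcal A\wedge\mathcal F)=d\operatorname{tr}(\partial_s\mathcal A\wedge\partial_t\mathcal A).
$$

A variation of $\Sigma$ moves the endpoint by a gauge transformation. The same identity, together with $\nabla\mathcal F=0$, therefore shows that $\int\mathcal J$ over a closed three-manifold is a homotopy invariant.

For two flavors we take $\mathcal A=\frac i2\tau_3A$. A neutral field $\Sigma=e^{i\tau_3\phi}$ then has

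$$
\mathcal J=\frac1{4\pi^2}\,dA\wedge d\phi. \tag{2.3}
$$

### 2.2 Chiral soliton lattice

Let $B>0$ point along $z=x^3$, and let $\mu\ge0$. With the baryon number normalized as above, the neutral pion of the SUSY model [8] has energy density

$$
\frac{f^2}2\left[\phi'^2+m^2\sin^2\phi-2h\phi'\right],\qquad h=\frac{\mu B}{4\pi^2f^2}. \tag{2.4}
$$

The potential has period $\pi$ because both $\Sigma=\pm\mathbf 1$ are vacua. For $h>2m/\pi$, define $C>0$ by

$$
h=\frac1{2\pi}\int_0^{2\pi}\sqrt{G(\phi)}\,d\phi,\qquad G(\phi)=C+m^2\sin^2\phi. \tag{2.5}
$$

For $h\le2m/\pi$ we put $C=0$. The CSL is the solution of $\phi'=\sqrt G$,

$$
\phi=\frac\pi2+\operatorname{am}\!\left(\frac{m(z-z_0)}k,k\right),\qquad k^2=\frac{m^2}{m^2+C}. \tag{2.6}
$$

Its mean energy density is $-f^2C/2$. Equation (2.5) makes the chemical potential an increasing function of $C$:

$$
\mu(C)=\frac{8\pi f^2}{B}\sqrt{C+m^2}\,E(k). \tag{2.7}
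$$

## 3 Supersymmetric chiral Lagrangian with charged pions

A supersymmetric conserved current belongs to a real linear superfield $\mathbf J$, satisfying $\bar D^2\mathbf J=0$. Since the baryon current is topological, this constraint must hold without the equations of motion. In this section we construct such a superfield.

### 3.1 Baryon current multiplet

Let $\mathbf\Sigma$ be a chiral superfield valued in $\mathrm{SL}(N,\mathbb C)$, and let $V_{L},V_R$ be flavor vector multiplets. With chiral parameters $g_{L,R}$, the gauge transformations are

$$
\mathbf\Sigma\to g_L^{-1}\mathbf\Sigma g_R,\qquad e^{V_{L,R}}\to g_{L,R}^\dagger e^{V_{L,R}}g_{L,R}.
$$

We introduce

$$
H_0=e^{V_R},\quad H_1=\mathbf\Sigma^\dagger e^{V_L}\mathbf\Sigma,\quad 
\Delta=\log(H_0^{-1}H_1),\quad H_t=H_0e^{t\Delta}. \tag{3.1}
$$

The lowest component of $H_0^{-1}H_1$ has positive eigenvalues, so $\Delta$ is defined on the entire target space. Each $H_t$ is Hermitian and positive, and transforms as $H_t\to g_R^\dagger H_tg_R$. It therefore defines a super Yang–Mills connection and field strength,

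$$
\Gamma_\alpha=H_t^{-1}D_\alpha H_t,\qquad \nabla_\alpha=D_\alpha+\Gamma_\alpha,\qquad W_\alpha=-\tfrac14\bar D^2\Gamma_\alpha .
$$

The current multiplet is

$$
\boxed{\;\mathbf J=-\frac1{16\pi^2}\int_0^1dt\,\omega_t,\qquad
\omega_t=\Big[\operatorname{tr}(\nabla^\alpha\Delta\,W_\alpha)+\text{h.c.}\Big]+\operatorname{tr}(\Delta\,\nabla^\alpha W_\alpha).\;} \tag{3.2}
$$

It is manifestly invariant under both flavor gauge groups. It is also real, because $\Delta^\dagger=H_t\Delta H_t^{-1}$, and the Bianchi identity states that $\nabla^\alpha W_\alpha$ obeys the same reality condition.

To compute $\bar D^2\mathbf J$, we use the reality of the last term to write

$$
\omega_t=\operatorname{tr}(\nabla^\alpha\Delta\,W_\alpha)+\big[D^\alpha\operatorname{tr}(\Delta W_\alpha)\big]^\dagger .
$$

The second term is a $\bar D$ derivative and is annihilated by $\bar D^2$. Next, $H_t^{-1}\partial_tH_t=\Delta$ gives $\partial_t\Gamma_\alpha=\nabla_\alpha\Delta$, and hence $\partial_tW_\alpha=-\frac14\bar D^2\nabla_\alpha\Delta$. Since $W_\alpha$ is chiral,

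$$
\bar D^2\omega_t=-2\,\partial_t\operatorname{tr}(W^\alpha W_\alpha).
$$

The endpoint values of $W_\alpha$ are $W_{R\alpha}$ and $\mathbf\Sigma^{-1}W_{L\alpha}\mathbf\Sigma$. We obtain

$$
\bar D^2\mathbf J=\frac1{8\pi^2}\operatorname{tr}\left(W_L^\alpha W_{L\alpha}-W_R^\alpha W_{R\alpha}\right). \tag{3.3}
$$

This is the superfield form of the baryon number anomaly.

From now on we take $V_L=V_R=V$, so that $\bar D^2\mathbf J=0$ identically. The coupling $\int d^4x\,d^4\theta\,V^B\mathbf J$ to the baryon vector multiplet is then invariant under $V^B\to V^B+\Lambda+\Lambda^\dagger$.

### 3.2 Component expression

Write $\mathbf J=\dots+2\theta\sigma^m\bar\theta\,J_m+\dots$, so that $\int d^4\theta\,V^B\mathbf J$ contains $A^B_mJ^m$. We set the fermions to zero and take $V$ in Wess–Zumino gauge.

Let $c$ be the lowest component of $\Delta$, and let $\mathcal A_t$ be the vector connection defined by $\sigma^m_{\alpha\dot\alpha}\mathcal A_{t,m}=\frac i2\bar D_{\dot\alpha}\Gamma_\alpha|$. It runs from $\mathcal A$ to $\mathcal A+R$. Appendix A gives

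$$
J^q=\frac1{16\pi^2}\int_0^1dt\,\Big\{-2\epsilon^{qmnp}\operatorname{tr}(\partial_t\mathcal A_{t,m}\mathcal F_{t,np})
+\partial_m\operatorname{tr}\big[c\,(\epsilon^{qmnp}\mathcal F_{t,np}-2i\mathcal F_t^{mq})\big]\Big\}. \tag{3.4}
$$

Using Eq. (2.2) and the reality of $J^q$, we find

$$
J^q=\operatorname{Re}j^q+\partial_mS^{qm}, \tag{3.5}
$$

where $S^{qm}$ is antisymmetric, gauge invariant and globally defined. If the lowest component $\Sigma$ is unitary, then $c=0$ and the path $\mathcal A_t$ is straight. In that case $J^q=j^q$ exactly, including the charged pions.

No auxiliary field appears in Eq. (3.4). Moreover, for $V^B=-\theta\sigma^0\bar\theta\,\mu$ the coupling is $\mu J^0$, whose integral is topological. It changes energies but none of the field equations, so it causes no auxiliary field problem.

For a neutral superfield $\mathbf\Sigma=e^{i\tau_3\Phi}$ and $V=\tau_3V_{\rm em}$, Eq. (3.2) reduces to

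$$
\mathbf J=-\frac1{8\pi^2}\Big[\big(iD^\alpha\Phi\,W^{\rm em}_\alpha+\text{h.c.}\big)+i(\Phi-\Phi^\dagger)D^\alpha W^{\rm em}_\alpha\Big].
$$

When the quasi-NG boson vanishes, this reproduces the coupling to $A^B_m$ of Ref. [8], up to normalization. The two couplings differ otherwise, since the current of Ref. [8] is then not identically conserved.

### 3.3 Lagrangian and backgrounds

For $N=2$ and $V=\tau_3V_{\rm em}$, the full Lagrangian is

$$
\mathcal L=\int d^4\theta\left[\frac{f^2}4\operatorname{tr}\big(\mathbf\Sigma^\dagger e^V\mathbf\Sigma e^{-V}\big)+V^B\mathbf J\right]
+\left[\frac{f^2m}4\int d^2\theta\,\operatorname{tr}\mathbf\Sigma+\text{h.c.}\right]. \tag{3.6}
$$

The Kähler potential and superpotential are those of Ref. [8], with $f^2=8/\beta^2$. The singlet part of the quark charges could be included by the gauge-invariant replacement $V^B\to V^B+V_{\rm em}/2$. This gives a higher-derivative term not enhanced by $\mu$. As in the superfield Lagrangian of Ref. [8], we omit it.

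The vector multiplets are fixed backgrounds. The multiplet $V^B$ contains only $\mu$. The multiplet $V_{\rm em}$ contains the magnetic field $B$, in a gauge with $A_0=A_3=0$, and a constant auxiliary field $\mathsf D$ with $|\mathsf D|\le B$.

We parametrize the scalars by $\Sigma=Z_4+i\tau_aZ_a$, where $Z=X+iY\in\mathbb C^4$ satisfies $Z\cdot Z=1$. Equivalently,

$$
X=\sqrt{1+\rho}\;n,\qquad n\in S^3,\qquad Y\cdot n=0,\qquad \rho=|Y|^2 .
$$

The unit vector $n$ describes the pions and $Y$ the quasi-NG bosons. The combinations $X_c=X_1-iX_2$, $Y_c=Y_1-iY_2$ and $n_c=n_1-in_2$ have unit electric charge.

The auxiliary field $F$ of $Z$ obeys $Z\cdot F=0$ and enters as $\frac{f^2}2\big[|F|^2+m(F_4+\bar F_4)\big]$. Eliminating it, we obtain the static energy in a periodic box $\Omega$:

$$
\mathcal E=\frac{f^2}2\int_\Omega e\;-\;\mu\operatorname{Re}\int_\Omega\mathcal J, \tag{3.7}
$$

$$
e=|\nabla X|^2+|\nabla Y|^2+2\mathsf D\operatorname{Im}(\bar X_cY_c)+m^2\left(1-\frac{|Z_4|^2}{|Z|^2}\right). \tag{3.8}
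$$

The box has arbitrary length along $z$ and a quantized transverse flux. The charged fields are smooth sections of the corresponding line bundle. Time derivatives only add a nonnegative term to the energy.

## 4 Chiral soliton lattice ground state and its instability

### 4.1 Admissible configurations and results

For $\mu>0$ the functional (3.7) has no unrestricted minimum. Place $N_S$ disjoint unit Skyrmions of radius $\varepsilon$ in the vacuum. They have $\int e=O(N_S\varepsilon)$ and baryon number $N_S$, so $\mathcal E\to-\mu N_S$ as $\varepsilon\to0$. This is the usual Derrick collapse, which also occurs in the leading-order chiral Lagrangian of QCD. A ground state at this order must therefore be defined within a class of fields.

Every such Skyrmion passes through $n_3=n_4=0$, so we exclude a neighborhood of that set. Define

$$
b=B-\frac{\mathsf D^2}{B+m^2+C}. \tag{4.1}
$$

Suppose $b>C$. We call a configuration *admissible* if at every point

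$$
\frac{b}{C}\,n_3^2+\frac{b+m^2}{C+m^2}\,n_4^2>1. \tag{4.2}
$$

Thus $(n_3,n_4)$ must stay outside an ellipse contained in the unit disc. For $C=0$ the excluded set is the segment $n_3=0$, $n_4^2\le m^2/(b+m^2)$. There is no restriction on $Y$, on gradients, on the dependence on $x^1,x^2$, or on the winding number. All neutral configurations are admissible.

We prove the following two statements.

**(I) Energy bound.** If

$$
(B-C)(B+m^2+C)>\mathsf D^2, \tag{4.3}
$$

which is equivalent to $b>C$, then every admissible configuration satisfies

$$
\mathcal E\ge-\tfrac12f^2C\,|\Omega|. \tag{4.4}
$$

For $C=0$ the vacua attain the bound. For $C>0$, equality holds exactly for the translates of the CSL (2.6) with $Y=0$, which exist when the length of the box is a multiple of the period.

**(II) Instability.** If $C>0$ and

$$
(B-C)\left(B+\tfrac43m^2+C\right)<\mathsf D^2, \tag{4.5}
$$

then the CSL has a charged negative mode.

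Since the box is arbitrary, (I) also covers all admissible compactly supported deformations of the CSL on $\mathbb R^3$.

### 4.2 Proof of the energy bound

We first remove the transverse derivatives and the quasi-NG fields. We then bound the remaining energy by a total derivative.

**Landau level bound.** A unit-charge field $\psi$ satisfies

$$
\int|\nabla_\perp\psi|^2=B\int|\psi|^2+\int|(\nabla_1+i\nabla_2)\psi|^2
$$

for the appropriate orientation of the transverse plane. We apply this to $X_c$ and $Y_c$, without any expansion in their amplitudes. Dropping nonnegative gradient terms gives

$$
\int e\ge\int\left(|\partial_zX|^2+U\right), \tag{4.6}
$$

where

$$
U=q(X_c,Y_c)+m^2\left(1-\frac{|Z_4|^2}{|Z|^2}\right),\qquad 
q(u,w)=B(|u|^2+|w|^2)+2\mathsf D\operatorname{Im}(\bar uw).
$$

The form $q$ is nonnegative because $|\mathsf D|\le B$.

**Quasi-NG fields.** Put $w=Y_c/\sqrt{1+\rho}$. From $|Z|^2=1+2\rho$ and $|Z_4|^2=(1+\rho)n_4^2+Y_4^2$ we get

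$$
(1+\rho)\left(1-\frac{|Z_4|^2}{|Z|^2}\right)-(1-n_4^2)
=\frac{(1+\rho)(\rho-Y_4^2)+\rho^2(1-n_4^2)}{1+2\rho}\ \ge\ |w|^2 .
$$

The inequality uses $\rho-Y_4^2\ge|Y_c|^2$ and $(1+\rho)^2\ge1+2\rho$. We also have

$$
(1+\rho)\,q(X_c,Y_c)=(1+\rho)^2q(n_c,w)\ge q(n_c,w),\qquad (1+\rho)C\ge C+C|w|^2 .
$$

Adding these estimates and minimizing over $w$, we find

$$
\begin{aligned}
(1+\rho)(U+C)&\ge C+m^2(1-n_4^2)+B|n_c|^2-2|\mathsf D||n_c||w|+(B+m^2+C)|w|^2\\
&\ge C+m^2(1-n_4^2)+b\,|n_c|^2 .
\end{aligned} \tag{4.7}
$$

The factor $1+\rho$ will be compensated by the gradient term, since $|\partial_zX|^2\ge(1+\rho)|\partial_zn|^2$.

**Pion fields.** We extend the neutral angle $\phi$ away from the neutral circle by sphero-conical coordinates. With $\zeta\in\mathbb C$ and $\delta=|\zeta|^2$, set

$$
n_4=\sqrt{1-\frac\delta{b+m^2}}\,\cos\phi,\qquad
n_3=\sqrt{1-\frac\delta b}\,\sin\phi,\qquad
n_c=\zeta\sqrt{\frac{b+m^2\sin^2\phi}{b(b+m^2)}}. \tag{4.8}
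$$

Appendix B shows that these are smooth coordinates on the admissible domain, which is the solid torus $\delta<b-C$. It also shows that

$$
|\partial_zn|^2\ge g\,(\partial_z\phi)^2,\qquad g=1-\frac{\delta}{b+m^2\sin^2\phi}. \tag{4.9}
$$

By direct substitution, the last line of Eq. (4.7) equals $G(\phi)+\delta$. The reason for this choice of coordinates is the identity

$$
g\,(G+\delta)=G+\frac{\delta\,(b-C-\delta)}{b+m^2\sin^2\phi}. \tag{4.10}
$$

Its last term is nonnegative throughout the admissible domain. The arithmetic–geometric mean inequality now gives, at every point,

$$
|\partial_zX|^2+U+C\ \ge\ 2\sqrt{g\,(1+\rho)(U+C)}\;|\partial_z\phi|\ \ge\ 2\sqrt G\,|\partial_z\phi|. \tag{4.11}
$$

**Baryon number.** Scaling $Y$ to zero and then $\zeta$ to zero is a gauge-covariant homotopy to the neutral field $e^{i\tau_3\phi(x)}$. Homotopy invariance and Eq. (2.3) give

$$
\mu\int_\Omega\mathcal J=\frac{\mu B}{4\pi^2}\int_\Omega\partial_z\phi=f^2h\int_\Omega\partial_z\phi. \tag{4.12}
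$$

For $C>0$, Eq. (2.5) says that $(\sqrt G-h)\,d\phi$ is exact on the circle, so $\int\sqrt G\,\partial_z\phi=h\int\partial_z\phi$. For $C=0$, the mean of $\sqrt G$ is $2m/\pi\ge h$, so $\int\sqrt G\,|\partial_z\phi|\ge h\int\partial_z\phi$. In both cases Eqs. (4.6), (4.11) and (4.12) yield the bound (4.4).

**Equality.** Let $C>0$ and suppose the bound is attained. Since $U+C>0$, equality in Eq. (4.11) requires $\partial_z\phi\ne0$. Equation (4.10) then forces $\delta=0$, and so $n_c=0$. Equality in Eq. (4.7) next requires $w=0$ and $C\rho=0$, which gives $Y=0$.

Equality in Eq. (4.6) makes $\phi$ independent of $x^1$ and $x^2$. The remaining equalities give $\partial_z\phi=+\sqrt G$, whose solutions are (2.6). Conversely, these solutions saturate every step. This proves (I).

### 4.3 Charged pion instability

The baryon number is constant under small deformations, so the second variation comes from $e$ alone. We expand about the CSL in $n_c$ and $Y_c$, solving the constraints for the other components. Using $\phi'^2=C+m^2\sin^2\phi$, we obtain

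$$
e_2=|\nabla n_c|^2+(m^2\cos2\phi-C)|n_c|^2+|\nabla Y_c|^2+(m^2+C)|Y_c|^2+2\mathsf D\operatorname{Im}(\bar n_cY_c). \tag{4.13}
$$

Let $u(x^1,x^2)$ be a lowest Landau level function, and let $p=\phi'$. The field equation implies $p''=m^2\cos2\phi\;p$. For the trial mode $n_c=up$, $Y_c=is\,up$ with real $s$, we find

$$
\frac{\int e_2}{\int|u|^2p^2}=(B-C)+2\mathsf Ds+(B+m^2+C+\kappa)s^2,\qquad
\kappa=\frac{\int p'^2dz}{\int p^2dz}. \tag{4.14}
$$

This is negative for some $s$ whenever $(B-C)(B+m^2+C+\kappa)<\mathsf D^2$.

To estimate $\kappa$, we use $p'=m^2\sin\phi\cos\phi$, $dz=d\phi/p$ and $p\ge m|\sin\phi|$. Then

$$
\kappa=\frac{\int_0^\pi m^4\sin^2\phi\cos^2\phi\;p^{-1}d\phi}{\int_0^\pi p\,d\phi}\le\frac{2m^3/3}{2m}=\frac{m^2}3 .
$$

If $C>B$, the choice $s=0$ already gives a negative mode. If $C\le B$, the estimate of $\kappa$ shows that Eq. (4.5) is sufficient. This proves (II). The $\mu$ term does not enter the field equations, so the negative mode leads to exponential growth in time.

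We can now read off the phase structure. The CSL is the minimizer for $0<C<C_-$ and is unstable for $C>C_+$, where

$$
C_-=\sqrt{\left(B+\tfrac12m^2\right)^2-\mathsf D^2}-\tfrac12m^2,\qquad
C_+=\sqrt{\left(B+\tfrac23m^2\right)^2-\mathsf D^2}-\tfrac23m^2 . \tag{4.15}
$$

For $\mathsf D=0$ both equal $B$, and Eq. (2.7) gives the exact window (1.1). The nonlinear bound thus holds all the way to the linear instability. This window is open for every $B>0$ when $m>0$, whereas the QCD wall is stable only for $B>3m^2$ [2].

The two values also coincide in the chiral limit, where $C=h^2$ and $C_\pm=\sqrt{B^2-\mathsf D^2}$. At $\mathsf D=0$ this recovers the threshold $B=16\pi^4f^4/\mu^2$ of Ref. [3].

In general $C_-\le C_+\le B$, and

$$
C_+^2=B^2-\mathsf D^2+\tfrac43m^2(B-C_+)\le\tfrac43\left[B^2-\mathsf D^2+m^2(B-C_-)\right]=\tfrac43C_-^2 .
$$

By Eq. (2.5), multiplying $C$ by $\lambda\ge1$ multiplies $\mu$ by at most $\sqrt\lambda$. The onset $\mu_c$ of the instability therefore obeys

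$$
\mu(C_-)\le\mu_c\le\mu(C_+)\le(4/3)^{1/4}\mu(C_-). \tag{4.16}
$$

Since $(4/3)^{1/4}<1.075$, this fixes $\mu_c$ within 7.5% for all $m$, $B$ and $|\mathsf D|\le B$.

### 4.4 Chiral soliton lattice in a supersymmetric background

The multiplet $V^B$ has vanishing field strength. Its SUSY variation is a gauge transformation, under which our action is invariant. The electromagnetic gaugino varies as

$$
\delta\lambda=i\mathsf D\xi+\sigma^{mn}\xi F_{mn}=i(\mathsf D-B\sigma^3)\xi .
$$

For $\mathsf D=\pm B$, the background therefore preserves two real supercharges [14], at any $\mu$. The vacua $\Sigma=\pm\mathbf 1$ preserve both.

Take $\mathsf D=B$, so that $\xi_\alpha=(\xi_1,0)$. On a neutral configuration depending only on $z$, the fermions vary as

$$
\delta\psi=\sqrt2\left(i\sigma^3\bar\xi\,\partial_zZ+\xi F\right).
$$

The first term has only a lower spinor component and the second only an upper one. They cannot cancel, so the CSL breaks both supercharges.

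For $m>0$, statement (I) thus gives a transition at $\mu B=8\pi f^2m$ from a supersymmetric vacuum to a lattice that breaks SUSY spontaneously. The lattice is the minimizer up to

$$
C_-=\frac m2\left(\sqrt{m^2+4B}-m\right).
$$

Its negative energy does not signal a ghost. The functional $\mathcal E$ is the Hamiltonian minus $\mu$ times the baryon number, and the Hamiltonian is nonnegative by Eq. (4.6).

The supersymmetric background makes the lattice more fragile. At $\mathsf D=\pm B$, one combination of $n_c$ and $Y_c$ pays no Landau energy. For $B\gg m^2$, Eq. (4.16) gives $\mu_c$ of order $f^2m^{1/2}B^{-3/4}$, compared with $f^2B^{-1/2}$ at $\mathsf D=0$. In the chiral limit, the CSL in this background is unstable for every $\mu>0$.

## 5 Summary and discussion

We have constructed the baryon current multiplet (3.2) for any number of flavors, and with it the SUSY chiral Lagrangian including charged pions. For two flavors, the CSL is the unique minimizer among admissible three-dimensional configurations in the range (4.3). The charged pion instability asked about in Ref. [8] is present. Its onset is given exactly by Eq. (1.1) for $\mathsf D=0$, and is bounded by Eq. (4.16) in general. At $\mathsf D=\pm B$, the formation of the lattice breaks SUSY spontaneously.

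The energy analysis is classical, and assumes fixed backgrounds and the Kähler potential of Eq. (3.6). It does not compare the CSL with configurations that enter the excluded ellipse, such as domain-wall Skyrmions [5]. As Section 4.1 shows, that comparison needs higher-derivative terms. We have also not determined the state that replaces the CSL above $\mu_c$.

Reference [8] found a second CSL, induced by a gaugino bilinear. The Lagrangian (3.6) contains the couplings needed to study that background with charged pions, but we have not analyzed them.

## Appendix A: Vector component of the current multiplet

Fix $t$. Since $\omega_t$ is gauge invariant, we may bring $H_t$ to Wess–Zumino gauge. Denote its vector field, field strength and auxiliary field by $v_m$, $v_{mn}$ and $\mathsf D_t$, so that $\mathcal A_t=\frac i2v$. We may also set $v_m=0$ at the point considered, which removes the commutator terms.

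With the fermions set to zero, the terms needed at order $\theta\bar\theta$ are

$$
\Delta=c-\theta\sigma^m\bar\theta\,a_m,\qquad
\nabla_\alpha\Delta=(\sigma^m\bar\theta)_\alpha(i\nabla_mc-a_m),\qquad
W_\alpha=\big[(\mathsf D_t-i\sigma^{np}v_{np})\theta\big]_\alpha .
$$

Let $\tilde v^{mq}=\frac12\epsilon^{mqnp}v_{np}$. The identity $v_{np}\sigma^{np}\sigma^m=(v^{mq}+i\tilde v^{mq})\sigma_q$, the chirality of $W_\alpha$ and $\nabla_m\tilde v^{mq}=0$ give

$$
(\sigma^m\bar\theta)^\alpha W_\alpha=\theta\sigma_q\bar\theta\,\big(\mathsf D_t\eta^{mq}+iv^{mq}-\tilde v^{mq}\big),
$$

$$
\nabla^\alpha W_\alpha=-2\mathsf D_t-2\,\theta\sigma_q\bar\theta\,\nabla_mv^{mq}.
$$

The bracket and the last term of $\omega_t$ in Eq. (3.2) therefore contribute, respectively,

$$
2\operatorname{tr}\big(-a^q\mathsf D_t-\nabla_mc\,v^{mq}+a_m\tilde v^{mq}\big)
\quad\text{and}\quad
2\operatorname{tr}\big(a^q\mathsf D_t-c\,\nabla_mv^{mq}\big)
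$$

to the coefficient of $\theta\sigma_q\bar\theta$. The auxiliary field cancels, leaving

$$
J^q=\frac1{32\pi^2}\int_0^1dt\,\Big[\epsilon^{qmnp}\operatorname{tr}(a_mv_{np})+2\,\partial_m\operatorname{tr}(c\,v^{mq})\Big].
$$

Finally, $\partial_t\Gamma_\alpha=\nabla_\alpha\Delta$ implies $\partial_t\mathcal A_{t,m}=\frac12(\nabla_mc+ia_m)$. Substituting for $a_m$, and using $v_{mn}=-2i\mathcal F_{t,mn}$ and the Bianchi identity, gives Eq. (3.4).

## Appendix B: Sphero-conical coordinates

The vector (4.8) has unit norm. To invert the map, consider

$$
P(\delta)=\frac{n_3^2}{1-\delta/b}+\frac{n_4^2}{1-\delta/(b+m^2)},\qquad 0\le\delta<b .
$$

We have $P(0)\le1$, and $P'>0$ whenever $(n_3,n_4)\neq0$. Condition (4.2) is exactly $P(b-C)>1$, understood as a limit when $C=0$.

It follows that $n$ is admissible if and only if $P(\delta)=1$ has a root in $[0,b-C)$. This root is unique and depends smoothly on $n$. Equation (4.8) then determines $\phi$ and $\zeta$ smoothly. The angle $\phi$ is gauge invariant, and $\zeta$ has unit charge.

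The direction of $\arg\zeta$ is clearly orthogonal to $\partial_\phi n$. For the radial direction $r=|\zeta|$,

$$
\partial_\phi n\cdot\partial_rn=r\sin\phi\cos\phi\left[\frac1{b+m^2}-\frac1b+\frac{m^2}{b(b+m^2)}\right]=0 .
$$

The norm of $\partial_\phi n$ is

$$
|\partial_\phi n|^2=1-\delta\left[\frac{\sin^2\phi}{b+m^2}+\frac{\cos^2\phi}b-\frac{m^4\sin^2\phi\cos^2\phi}{b(b+m^2)(b+m^2\sin^2\phi)}\right]
=1-\frac\delta{b+m^2\sin^2\phi}.
$$

These two formulas prove Eq. (4.9).

## References

1. Y. Togawa et al., Phys. Rev. Lett. 108 (2012) 107202.
2. D. T. Son and M. A. Stephanov, Phys. Rev. D 77 (2008) 014021.
3. T. Brauner and N. Yamamoto, *Chiral soliton lattice and charged pion condensation in strong magnetic fields*, arXiv:1609.05213.
4. G. W. Evans and A. Schmitt, *Chiral anomaly induces superconducting baryon crystal*, arXiv:2206.01227.
5. M. Eto, K. Nishimura and M. Nitta, arXiv:2304.02940.
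6. Y. Hamada, M. Nitta and Z. Qiu, *QCD phase diagram in a magnetic field with baryon and isospin chemical potentials*, arXiv:2602.11762.
7. T. Brauner and R. Radhakrishnan, *Chiral soliton lattice in inhomogeneous magnetic fields*, arXiv:2608.27319.
8. M. Nitta and S. Sasaki, *Solitonic ground state in supersymmetric theory in background*, arXiv:2404.12066.
9. S. Cecotti, S. Ferrara and M. Villasante, Int. J. Mod. Phys. A 2 (1987) 1839; G. Girardi and R. Grimm, arXiv:hep-th/9801201.
10. R. Bott and S. S. Chern, Acta Math. 114 (1965) 71.
11. D. Nemeschansky and R. Rohm, Nucl. Phys. B 249 (1985) 157.
12. S. J. Gates, Jr., M. T. Grisaru, M. E. Knutt and S. Penati, *The superspace WZNW action for 4D, N=1 supersymmetric QCD*, arXiv:hep-ph/0012301; S. J. Gates, Jr., M. T. Grisaru and S. Penati, arXiv:hep-th/0002045.
13. S. B. Gudnason, M. Nitta and S. Sasaki, *BPS pion domain walls in the supersymmetric chiral Lagrangian*, arXiv:1602.02520.
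14. D. Kutasov and J. Lin, *(0,2) dynamics from four dimensions*, arXiv:1310.6032.
15. A. Alonso-Izquierdo et al., *On domain walls in a Ginzburg–Landau non-linear S²-sigma model*, arXiv:1009.0617.
16. J. Wess and J. Bagger, *Supersymmetry and Supergravity*, Princeton University Press (1992).
17. J. Goldstone and F. Wilczek, Phys. Rev. Lett. 47 (1981) 986.
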